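\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{On two list variants of the 1-2-3 problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge weighting of a graph is \emph{distinguishing} if adjacent vertices have different sums of incident weights. It is \emph{quasi-majority} if no weight appears more than $\lceil d(v)/2 \rceil$ times at any vertex $v$. Kalinowski, Pil\'sniak, Sidorowicz and Turowska proved that every graph without isolated edges has a weighting from $\{1, \ldots, 12\}$ with both properties. Using the permanent criterion of Wu and Yang, we show that the optimal number of weights is $5$, and that arbitrary lists of five real numbers suffice. We then consider the least list size $w(r)$ which guarantees that an $r$-uniform hypergraph without isolated edges can be weighted so that the vertex sums are not constant on any edge. Koutsoutis and Koutsoutis recently proved that $\Omega(r^{1/4}) \leq w(r) \leq r$. We improve both bounds by showing that $\Omega((r/\log r)^{1/3}) \leq w(r) \leq \lceil r/2 \rceil + 4$. The order of magnitude of $w(r)$ remains open.
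\end{abstract}

\section{Introduction} \label{sec::intro}

Let $G=(V,E)$ be a graph. A \emph{weighting} of $G$ assigns a real number $x_e$ to every $e \in E$. It induces the vertex coloring
$$
\sigma(v) = \sum_{e \ni v} x_e,
$$
and it is called \emph{distinguishing} if $\sigma(u) \neq \sigma(v)$ for every $uv \in E$. A weighting is \emph{from the lists} $\{L(e) : e \in E\}$ if $x_e \in L(e)$ for every $e \in E$. The endpoints of an isolated edge always receive the same color, so one considers only graphs without isolated edges. Such graphs are called \emph{nice}.

Karo\'nski, {\L}uczak and Thomason~\cite{KLT} conjectured that every nice graph has a distinguishing weighting with weights $1$, $2$ and $3$. This was proved by Keusch~\cite{Keusch}. The list version of the conjecture was proposed by Bartnicki, Grytczuk and Niwczyk~\cite{BGN}, who also related it to permanents. Very recently, Wu and Yang~\cite{WY} proved a conjecture of Saxton~\cite{Saxton} on the non-vanishing of permanents, from which Koutsoutis and Koutsoutis deduced the following.

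\begin{theorem}[\cite{KK}] \label{th::list123}
Every nice graph has a distinguishing weighting from any lists of three real numbers.
\end{theorem}

We study two problems which are not answered by this theorem. In the first, the number of repetitions of a weight at a vertex is restricted. In the second, graphs are replaced with uniform hypergraphs.

\subsection{Quasi-majority weightings} \label{subsec::qm}

A weighting is called \emph{quasi-majority} if, for every vertex $v$, no weight is used on more than $\lceil d(v)/2 \rceil$ of the edges containing $v$. If the same holds with $d(v)/2$ in place of $\lceil d(v)/2 \rceil$, then it is called a \emph{majority} weighting.

\begin{problem} \label{prob::qm}
What is the least $q$ such that every nice graph has a distinguishing quasi-majority weighting with weights in $\{1, \ldots, q\}$?
\end{problem}

These weightings were studied by Kalinowski, Pil\'sniak, Sidorowicz and Turowska~\cite{KPST}. They proved that $q \leq 12$, that $6$ weights suffice for bipartite graphs, and that $7$ suffice for graphs of maximum degree at most $4$. On the other hand $q \geq 5$. Indeed, in the cycle $C_5$, two edges with a common vertex must have different weights by the quasi-majority condition. Two disjoint edges must have different weights in order to distinguish the endpoints of the edge which joins them.

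Our first result solves Problem~\ref{prob::qm} together with its list version.

\begin{theorem} \label{th::five}
Every nice graph has a distinguishing quasi-majority weighting from any lists of five real numbers. In particular, $q=5$.
\end{theorem}

Theorem~\ref{th::five} is a special case of the following extension of Theorem~\ref{th::list123}, in which arbitrary pairs of edges may be required to have different weights.

\begin{theorem} \label{th::conflicts}
Let $G=(V,E)$ be a nice graph and let $H$ be any graph with vertex set $E$. For every $e \in E$ let $L(e)$ be a set of at least $d_H(e)+3$ real numbers. Then $G$ has a distinguishing weighting from these lists in which $x_e \neq x_f$ for every $ef \in E(H)$.
\end{theorem}

The proof is a short application of the theorem of Wu and Yang, along the lines of~\cite{KK}.

\medskip

\textbf{Remark:} If $H$ has maximum degree $D \neq 1$, then the list size $D+3$ cannot in general be reduced. Let $n=D+3$ and let $G$ be a cycle with consecutive edges $e_i$, $i \in \mathbb{Z}_n$. A weighting of $G$ is distinguishing if and only if $x_{e_i} \neq x_{e_{i+2}}$ for every $i$. Since $n \neq 4$, the pairs $\{e_i, e_{i+2}\}$ form a $2$-regular graph on $E$. Its complement $H$ is $D$-regular, and for this $H$ all $D+3$ weights must be distinct.

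\medskip

Other choices of $H$ yield the following.

\begin{corollary} \label{cor::majority}
Let $G$ be a nice graph.
\begin{enumerate}
\item For every positive integer $k$, and from any lists of $2k+1$ real numbers, $G$ has a distinguishing weighting in which no weight appears more than $\lceil d(v)/k \rceil$ times at any vertex $v$.
\item If $G$ has minimum degree at least $2$, then it has a distinguishing majority weighting from any lists of seven real numbers.
\end{enumerate}
\end{corollary}

\subsection{Weak weightings of hypergraphs} \label{subsec::weak}

Weightings of a hypergraph $\cH$, and the colorings $\sigma$ they induce, are defined as for graphs. An edge is \emph{monochromatic} if $\sigma$ is constant on it, and a weighting is \emph{weak} if no edge is monochromatic. An edge is \emph{isolated} if it meets no other edge. Let $w(r)$ denote the least $k$ such that every $r$-uniform hypergraph without isolated edges has a weak weighting from any lists of $k$ real numbers.

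Anholcer, Bosek and Grytczuk~\cite{ABG} conjectured that lists of size three always suffice. It was proved in~\cite{KK} that this is true for lists of positive numbers but false in general. The bounds obtained there are $w(r) = \Omega(r^{1/4})$ and $w(r) \leq r$ for $r \geq 3$. Our next two results improve them.

\begin{theorem} \label{th::upper}
For every $r \geq 3$ we have $w(r) \leq \lceil r/2 \rceil + 4$. If no list contains $0$, then lists of size $\lceil r/2 \rceil + 3$ suffice.
\end{theorem}

\begin{theorem} \label{th::lower}
For every sufficiently large $r$ we have
$$
w(r) > \left(\frac{r}{25 \ln r}\right)^{1/3}.
$$
\end{theorem}

In the proof of Theorem~\ref{th::upper}, the algebraic method is used only to describe a minimal obstruction. The weighting itself is then found by a process in which weights never decrease. The proof of Theorem~\ref{th::lower} uses a sparse random part of the construction of~\cite{KK}.

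\subsection{Preliminaries} \label{subsec::prelim}

All graphs and hypergraphs are finite and have no repeated edges, and all lists are finite. We identify a hypergraph with its set of edges. For an edge $e$ of a graph or a uniform hypergraph, $N(e)$ denotes the set of edges $f \neq e$ which meet $e$. For a set $S$ of edges we put $N(S) = \bigcup_{e \in S} N(e)$. Note that $N(S)$ may intersect $S$.

Let $F_1, \ldots, F_m$ be real linear forms in $x_1, \ldots, x_n$. The \emph{support} $U_i$ of $F_i$ is the set of indices $j$ for which $x_j$ has a non-zero coefficient in $F_i$. For $I \subseteq \{1, \ldots, m\}$ we put $U(I) = \bigcup_{i \in I} U_i$.

Our main tool is the following result, which was conjectured by Saxton~\cite{Saxton}.

\begin{theorem}[Wu and Yang {\cite[Theorem 5.2]{WY}}] \label{th::WY}
Let $C$ be a real matrix with $m \geq 1$ rows. Suppose that, for every $k \geq 1$, the non-zero entries of any $k$ rows occupy at least $2k-1$ columns. Then some $m$ columns of $C$ form a matrix whose permanent is non-zero.
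\end{theorem}

We apply it through the next lemma.

\begin{lemma}[{\cite[Lemma 2.1]{KK}}] \label{lem::criterion}
Let $F_1, \ldots, F_m$ be real linear forms in $x_1, \ldots, x_n$. Let $A_1, \ldots, A_n$ be non-empty finite subsets of $\mathbb{R}$ and put $b_j = |A_j|-1$. Suppose that
$$
\sum_{j \in U(I)} b_j \geq 2|I|-1
$$
for every non-empty $I \subseteq \{1, \ldots, m\}$. Then, for any real numbers $c_1, \ldots, c_m$, there is an $x \in A_1 \times \cdots \times A_n$ such that $F_i(x) \neq c_i$ for every $i$.
\end{lemma}

Indeed, apply Theorem~\ref{th::WY} to the coefficient matrix of the forms, with its $j$th column taken $b_j$ times. The resulting permanent is a positive multiple of the coefficient in $\prod_i F_i$ of a monomial $\prod_j x_j^{t_j}$ with $t_j \leq b_j$ for every $j$. Hence the Combinatorial Nullstellensatz~\cite{Alon} applies to $\prod_i (F_i - c_i)$.

\medskip

\noindent Section~\ref{sec::graphs} contains the proofs of Theorems~\ref{th::five} and~\ref{th::conflicts} and of Corollary~\ref{cor::majority}. Theorems~\ref{th::upper} and~\ref{th::lower} are proved in Section~\ref{sec::hypergraphs}. Section~\ref{sec::open} describes what remains open.

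\section{Weightings with prescribed conflicts} \label{sec::graphs}

In Lemma~\ref{lem::criterion} every form uses up two units of list size. We first note that one unit is enough for a form in a single variable.

\begin{lemma} \label{lem::unary}
Let $F_i$, $A_j$ and $b_j$ be as in Lemma~\ref{lem::criterion}, where no $F_i$ is identically zero, and put $\kappa_i = \min\{2, |U_i|\}$. Then the conclusion of Lemma~\ref{lem::criterion} holds whenever
\begin{equation} \label{eq::kappa}
\sum_{j \in U(I)} b_j \geq \sum_{i \in I} \kappa_i \qquad \textrm{for every } I \subseteq \{1, \ldots, m\}.
\end{equation}
\end{lemma}

\noindent \textbf{Proof of Lemma~\ref{lem::unary}:}
Let $u_j$ be the number of forms whose support is $\{j\}$. Applying~\eqref{eq::kappa} to these forms gives $u_j \leq b_j$. Each of them forbids one value of $x_j$. Delete the forbidden values from $A_j$, and let $A'_j$ be the remaining set. Then $|A'_j| - 1 \geq b_j - u_j \geq 0$.

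Let $I$ be a non-empty set of forms, each of which has support of size at least two. Add to $I$ every form whose support is $\{j\}$ for some $j \in U(I)$. This does not change $U(I)$, so by~\eqref{eq::kappa}
$$
\sum_{j \in U(I)} (|A'_j|-1) \geq \sum_{j \in U(I)} (b_j - u_j) \geq 2|I|.
$$
We can therefore apply Lemma~\ref{lem::criterion} to the sets $A'_j$ and the forms with support of size at least two. The other conditions hold by the choice of the sets $A'_j$.
\done

\noindent \textbf{Proof of Theorem~\ref{th::conflicts}:}
Regard the weights $x_e$ as variables with $A_e = L(e)$, so that $b_e \geq d_H(e) + 2$. With every edge $e = uv$ of $G$ associate the form $\sigma(u) - \sigma(v)$. Its support is $N(e)$, which is non-empty since $G$ is nice. With every edge $ef$ of $H$ associate the form $x_e - x_f$. We need a choice of weights at which none of these forms vanishes, so it is enough to verify~\eqref{eq::kappa}.

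Consider the forms associated with sets $S \subseteq E$ and $C \subseteq E(H)$. The union of their supports is $U = N(S) \cup V(C)$, where $V(C) \subseteq E$ is the set of endpoints of the members of $C$. Hence
\begin{equation} \label{eq::supply}
\sum_{e \in U} b_e \geq 2|N(S)| + \sum_{e \in V(C)} d_H(e) \geq 2|N(S)| + 2|C|.
\end{equation}

Let $M$ be the set of edges of $S$ which meet no other edge of $S$. Then $S \setminus M$ and $N(M)$ are disjoint subsets of $N(S)$. Since $M$ is a matching, every edge of $N(M)$ meets at most two members of $M$. Thus $2|N(M)| \geq \sum_{e \in M} |N(e)|$, and so
\begin{equation} \label{eq::demand}
2|N(S)| \geq 2|S \setminus M| + \sum_{e \in M} |N(e)| \geq \sum_{e \in S} \min\{2, |N(e)|\}.
\end{equation}
Inequalities~\eqref{eq::supply} and~\eqref{eq::demand} together give~\eqref{eq::kappa}.
\done

\noindent \textbf{Proof of Corollary~\ref{cor::majority} and Theorem~\ref{th::five}:}
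For part $1$, partition the edges at every vertex $v$ into $\lceil d(v)/k \rceil$ groups of size at most $k$. Join two edges in $H$ if they belong to a common group. Every edge belongs to two groups, so $H$ has maximum degree at most $2k-2$. Hence Theorem~\ref{th::conflicts} applies to lists of size $2k+1$. In the resulting weighting no weight appears twice in a group, so no weight appears more than $\lceil d(v)/k \rceil$ times at $v$. Theorem~\ref{th::five} is the case $k=2$, together with the example of $C_5$.

For part $2$, partition the edges at $v$ into $\lfloor d(v)/2 \rfloor$ groups of size $2$ or $3$. The graph $H$, defined as before, has maximum degree at most $4$, and Theorem~\ref{th::conflicts} applies to lists of size $7$.
\done

\textbf{Remark:} Grouping the edges at a vertex is the vertex splitting used for majority edge colorings in~\cite{BKPPRW}.

\section{Uniform hypergraphs} \label{sec::hypergraphs}

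Let $\cH$ be an $r$-uniform hypergraph with a list on every edge. A set $I \subseteq \cH$ is \emph{feasible} if some weighting of $\cH$ from the lists leaves no member of $I$ monochromatic. It is \emph{critical} if it is not feasible but all of its proper subsets are. Note that whether $e$ is monochromatic depends only on the weights of the edges in $N(e)$.

The following lemma is contained in Lemmas 3.1 and 3.2 of~\cite{KK}. We include their argument for completeness.

\begin{lemma}[\cite{KK}] \label{lem::critical}
Suppose that every list has size $R+1$, where $R \geq 2$, and let $I$ be critical. For $J \subseteq I$ put $D(J) = 2|J| - R|N(J)|$. Then
\begin{enumerate}
\item $D(J) < D(I)$ for every proper subset $J$ of $I$;
\item the members of $I$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\noindent \textbf{Proof of Lemma~\ref{lem::critical}:}
Let $M \subseteq I$ maximize $D$, and suppose that $M \neq I$. Since $M$ is feasible, we can fix the weights on $N(M)$ so that no member of $M$ is monochromatic. For every $e \in I \setminus M$ choose a vertex $u_e \in e$ and let
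$$
F_e = \sum_{v \in e} (\sigma(v) - \sigma(u_e)).
$$
The coefficient of $x_f$ in $F_e$ is $|e \cap f| - r$ if $u_e \in f$, and $|e \cap f|$ otherwise. Thus the support of $F_e$ is $N(e)$. For every $T \subseteq I \setminus M$, the inequality $D(M \cup T) \leq D(M)$ gives $R|N(T) \setminus N(M)| \geq 2|T|$. By Lemma~\ref{lem::criterion}, the weights outside $N(M)$ can be chosen so that $F_e \neq 0$ for every $e \in I \setminus M$. Then $I$ is feasible, a contradiction. This proves part $1$.

Now let $M$ be the set of members of $I$ which meet no other member of $I$. Then $I \setminus M \subseteq N(I) \setminus N(M)$. Since $R \geq 2$, we obtain $D(M) \geq D(I)$, and so $M=I$ by part $1$.
\done

\noindent \textbf{Proof of Theorem~\ref{th::upper}:}
Let $\cH$ be an $r$-uniform hypergraph without isolated edges, and put $R = \lceil r/2 \rceil + 2 \geq 4$. By shrinking the lists, we may assume that each of them consists of exactly $R+1$ non-zero numbers. Suppose that $\cH$ has no weak weighting from these lists, and let $I \subseteq \cH$ be critical. The members of $I$ are pairwise disjoint by Lemma~\ref{lem::critical}. In particular $I \cap N(I) = \emptyset$.

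For $e \in I$ and $v \in e$, let $m(v)$ be the number of edges other than $e$ which contain $v$. Put
$$
\delta_e = \min_{v \in e} m(v) \qquad \textrm{and} \qquad s_e = \sum_{v \in e} m(v) = \sum_{f \in N(e)} |e \cap f|.
$$
Clearly $s_e \geq r \delta_e$. Moreover $s_e \geq 2$. Indeed, $s_e \neq 0$ since $e$ is not isolated. If $s_e = 1$, then the color of one vertex of $e$ differs from that of the others by a single non-zero weight. Then $e$ is never monochromatic, contrary to the criticality of $I$.

Give $R\delta_e + 1$ \emph{tokens} to every $e \in I$.

\begin{claim} \label{cl::tokens}
The tokens can be placed on edges of $\cH$ so that every token of $e$ lies on an edge of $N(e)$, and no edge holds more than $R$ tokens.
\end{claim}

\noindent \textbf{Proof of Claim~\ref{cl::tokens}:}
By Hall's Theorem, it is enough to show that every non-empty $Y \subseteq I$ satisfies
\begin{equation} \label{eq::hall}
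R|W| \geq R \sum_{e \in Y} \delta_e + |Y|, \qquad \textrm{where } W = N(Y).
\end{equation}
Let $Y_0 = \{e \in Y : \delta_e = 0\}$ and $Y_1 = Y \setminus Y_0$. Let $Z$ be the set of members of $I$ which meet some edge of $W$; note that $Y \subseteq Z$. Since $N(I \setminus Z) \subseteq N(I) \setminus W$, part $1$ of Lemma~\ref{lem::critical} with $J = I \setminus Z$ gives
\begin{equation} \label{eq::Z}
2|Z| > R|W|.
\end{equation}
Since the members of $I$ are disjoint and every edge of $W$ has $r$ vertices,
\begin{equation} \label{eq::count}
r|W| \geq \sum_{e \in Z} \sum_{f \in W} |e \cap f| \geq \sum_{e \in Y} s_e + |Z \setminus Y| \geq r \sum_{e \in Y} \delta_e + 2|Y_0| + |Z \setminus Y|.
\end{equation}
In particular $|W| \geq |Y_1|$. As $R/2 \geq r/4 + 1$, it follows from~\eqref{eq::Z} that
\begin{equation} \label{eq::spare}
|Y_0| + |Z \setminus Y| = |Z| - |Y_1| \geq \frac{r}{4} |Y_1|.
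\end{equation}
Multiply~\eqref{eq::count} by $R/r$. Using $2R/r \geq 1 + 4/r$ and $R/r \geq 4/r$, and then~\eqref{eq::spare}, we obtain
\begin{eqnarray*}
R|W| &\geq& R \sum_{e \in Y} \delta_e + |Y_0| + \frac{4}{r} \left(|Y_0| + |Z \setminus Y|\right) \\
&\geq& R \sum_{e \in Y} \delta_e + |Y_0| + |Y_1|,
\end{eqnarray*}
which is~\eqref{eq::hall}.
\done

Place the tokens as in Claim~\ref{cl::tokens}, and give every edge the smallest weight in its list. As long as some $e \in I$ is monochromatic and has an unused token, use one such token: replace the weight of the edge which holds it with the next larger element of that edge's list. This is always possible, since every list has $R+1$ elements and every edge holds at most $R$ tokens. The process terminates because there are finitely many tokens. The weights of the members of $I$ are never changed.

Suppose that some $e \in I$ is monochromatic at the end. Then all of its $t = R\delta_e + 1$ tokens have been used. For $1 \leq i \leq t$, let $c_i$ be the common color of the vertices of $e$ just before its $i$th token was used, and let $c_{t+1}$ be their common color at the end. Colors never decrease, and using a token of $e$ increases the color of at least one vertex of $e$. Hence
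$$
c_1 < c_2 < \cdots < c_{t+1}.
$$
It follows that the color of \emph{every} vertex of $e$ was changed at least $t$ times. However, if $m(v) = \delta_e$, then the color of $v$ can be changed only through $\delta_e$ edges, each of which is raised at most $R$ times. Thus $t \leq R\delta_e$, which is false.

Therefore no member of $I$ is monochromatic at the end of the process. This contradicts the assumption that $I$ is not feasible.
\done

For the lower bound we need a small family of sets which forces a zero sum. Let
$$
\Omega_k = \{1, \ldots, k\}^{3k} \times \{-1, \ldots, -k\}^{3k}.
$$

\begin{lemma} \label{lem::zerosum}
Let $k \geq 2$ and $s > 72 k^3 \ln k$ be integers. There is a family $\cT$ of at most $s$ non-empty subsets of $\{1, \ldots, 6k\}$ such that, for every $x \in \Omega_k$, some $T \in \cT$ satisfies $\sum_{i \in T} x_i = 0$.
\end{lemma}

\noindent \textbf{Proof of Lemma~\ref{lem::zerosum}:}
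Let $\cF$ be the family of all unions of a non-empty interval of $\{1, \ldots, 3k\}$ and a non-empty interval of $\{3k+1, \ldots, 6k\}$. Then
$$
|\cF| = \binom{3k+1}{2}^2 \leq 36k^4.
$$
Such a family is used in~\cite{KK}, where one member of sum zero is found by the pigeonhole principle. We use the same argument to find many.

Fix $x \in \Omega_k$. For $0 \leq i,j \leq 3k$ put
$$
P(i,j) = \sum_{\ell=1}^{i} x_{\ell} + \sum_{\ell=1}^{j} x_{3k+\ell}.
$$
The function $P$ is defined on $(3k+1)^2$ points and takes integer values between $-3k^2$ and $3k^2$. A value which is attained at $a \geq 1$ points accounts for $\binom{a}{2} \geq a-1$ pairs of points with equal values. Hence the number of such pairs is at least
$$
(3k+1)^2 - (6k^2+1) \geq 3k^2.
$$
Since $P$ is strictly increasing in $i$ and strictly decreasing in $j$, each of these pairs has the form $\{(i,j), (i',j')\}$ with $i < i'$ and $j < j'$. The coordinates of $x$ then sum to zero over
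$$
\{i+1, \ldots, i'\} \cup \{3k+j+1, \ldots, 3k+j'\} \in \cF,
$$
and different pairs give different sets. Thus a uniformly random member of $\cF$ has sum zero with probability at least $1/(12k^2)$.

Choose $s$ members of $\cF$ independently and uniformly at random. The expected number of vectors $x \in \Omega_k$ for which none of the chosen sets has sum zero is at most
$$
k^{6k} \exp\left(-\frac{s}{12k^2}\right) < 1.
$$
Hence some choice has the required property.
\done

\noindent \textbf{Proof of Theorem~\ref{th::lower}:}
Let $k = \lfloor (r/(25 \ln r))^{1/3} \rfloor$, where $r > 25$ is large enough that $k \geq 2$. Since $\ln k \leq (\ln r)/3$, we have
$$
72 k^3 \ln k \leq \frac{24r}{25} < r-1.
$$
Let $\cT$ be the family given by Lemma~\ref{lem::zerosum} with $s = r-1$.

We turn $\cT$ into a hypergraph as in~\cite[Section 4.2]{KK}. For every $T \in \cT$ take a vertex $p_T$, and let the edge $E_T$ consist of $p_T$ and $r-1$ new vertices. For every index $i$ which belongs to some member of $\cT$, let the edge $B_i$ consist of $\{p_T : i \in T \in \cT\}$ and as many new vertices as are needed to make its size $r$. Since $|\cT| \leq r-1$, every edge has a vertex which lies in no other edge, so the edges are distinct. No edge is isolated, as $B_i$ meets $E_T$ whenever $i \in T$.

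Give $B_i$ the list $\{1, \ldots, k\}$ if $i \leq 3k$, and the list $\{-1, \ldots, -k\}$ otherwise. Give every $E_T$ the list $\{1, \ldots, k\}$. Consider any weighting from these lists. Let $x \in \Omega_k$ be a vector whose $i$th coordinate is the weight of $B_i$ whenever this edge exists. Choose $T \in \cT$ with $\sum_{i \in T} x_i = 0$. Then the color of $p_T$ equals the weight of $E_T$, and so does the color of every other vertex of $E_T$. Hence the weighting is not weak, and $w(r) \geq k+1$.
\done

\section{Concluding remarks and open problems} \label{sec::open}

\textbf{Fewer weights.} The constant in Theorem~\ref{th::five} is optimal because of $C_5$. We do not know whether four weights suffice for every other connected nice graph. For majority weightings, $C_5$ and Corollary~\ref{cor::majority} show that the optimal constant is $5$, $6$ or $7$.

\medskip

\textbf{Bounded repetitions.} Dailly, Duch\^ene, Parreau and Sidorowicz~\cite{DDPS} studied distinguishing weightings in which every weight appears at most $d$ times at every vertex. They conjectured that the weights $1, \ldots, \lceil \Delta/d \rceil + 2$ suffice for every connected graph of maximum degree $\Delta$ other than $K_2$ and $C_5$. Part $1$ of Corollary~\ref{cor::majority} gives the bound $2\lceil \Delta/d \rceil + 1$ for arbitrary lists. By the remark following Theorem~\ref{th::conflicts}, removing the factor $2$ in this way would require more information about $H$ than its maximum degree.

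\medskip

\textbf{The order of $w(r)$.} Theorems~\ref{th::upper} and~\ref{th::lower} leave a polynomial gap. One difficulty in closing it is that the problem contains list coloring of bipartite graphs. Let $B$ be a bipartite graph of maximum degree at most $r-1$ with real lists on its vertices. Apply the construction in the proof of Theorem~\ref{th::lower} with $\cT = E(B)$, after negating the lists on one side of $B$. The weak weightings of the resulting hypergraph correspond to the proper list colorings of $B$, so the choice number of $B$ is at most $w(r)$. Alon and Krivelevich~\cite{AK} conjectured that this choice number is $O(\log r)$. We do not know whether $w(r) = O(r^{1-\varepsilon})$ for some $\varepsilon > 0$.

\begin{thebibliography}{99}

\bibitem{Alon}
N. Alon, Combinatorial Nullstellensatz, Combinatorics, Probability and Computing 8 (1999), 7--29.

\bibitem{AK}
N. Alon and M. Krivelevich, The choice number of random bipartite graphs, Annals of Combinatorics 2 (1998), 291--297.

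\bibitem{ABG}
M. Anholcer, B. Bosek and J. Grytczuk, Weight choosability of oriented hypergraphs, Ars Mathematica Contemporanea 16 (2019), 111--117.

\bibitem{BGN}
T. Bartnicki, J. Grytczuk and S. Niwczyk, Weight choosability of graphs, Journal of Graph Theory 60 (2009), 242--256.

\bibitem{BKPPRW}
F. Bock, R. Kalinowski, J. Pardey, M. Pil\'sniak, D. Rautenbach and M. Wo\'zniak, Majority edge-colorings of graphs, Electronic Journal of Combinatorics 30 (2023).

\bibitem{DDPS}
A. Dailly, \'E. Duch\^ene, A. Parreau and E. Sidorowicz, The neighbour sum distinguishing relaxed edge colouring, Applied Mathematics and Computation 419 (2022).

\bibitem{KPST}
R. Kalinowski, M. Pil\'sniak, E. Sidorowicz and E. Turowska, Quasi-majority neighbor sum distinguishing edge-colorings, preprint, 2025.

\bibitem{KLT}
M. Karo\'nski, T. {\L}uczak and A. Thomason, Edge weights and vertex colours, Journal of Combinatorial Theory Ser. B 91 (2004), 151--157.

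\bibitem{Keusch}
R. Keusch, A solution to the 1-2-3 conjecture, Journal of Combinatorial Theory Ser. B 166 (2024), 183--202.

\bibitem{KK}
A. Koutsoutis and J. Koutsoutis, Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture, arXiv:2612.32632, 2026.

\bibitem{Saxton}
D. Saxton, Essential positive covers of the cube, Journal of Combinatorial Theory Ser. A 120 (2013), 971--975.

\bibitem{WY}
H. Wu and N. Yang, Proof of the weighted permanent conjecture, arXiv:2612.29378, 2026.

\end{thebibliography}
\end{document}
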